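\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\HProj}{\mathrm{HProj}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of the Yano-Obata conjecture]{A short proof of the Yano-Obata conjecture for $h$-projective transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matveev and Rosemann that every $h$-projective vector field on a closed connected Riemannian K\"ahler manifold of real dimension at least four is Killing, unless the holomorphic sectional curvature is a positive constant. The argument is the same for all degrees of mobility. Its starting point is that, along an $h$-projective flow, the squared norm of the Weyl tensor is a product of two exponential polynomials.
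\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and main result.}
Throughout the paper, $(M,g,J)$ is a closed connected Riemannian K\"ahler manifold of real dimension $2n\ge 4$, with Levi-Civita connection $\nabla$ and K\"ahler form $\omega$. Metrics are smooth and positive definite.

\begin{defn}
A regular curve $\gamma$ is \emph{$h$-planar} if $\nabla_{\dot\gamma}\dot\gamma$ lies in the span of $\dot\gamma$ and $J\dot\gamma$ at all times. Two K\"ahler metrics on $(M,J)$ with the same $h$-planar curves are \emph{$h$-projectively equivalent}. We write $[g]$ for the equivalence class of $g$.
\end{defn}

\begin{defn}
An \emph{$h$-projective transformation} is a biholomorphism $\phi$ of $(M,J)$ with $\phi^*g\in[g]$. A vector field whose flow consists of such transformations is called \emph{$h$-projective}.
\end{defn}

In the recent literature, ``$h$-projective'' is usually replaced by ``c-projective''. The $h$-projective transformations form a Lie group $\HProj(g,J)$ \cite{Ishihara,Yoshimatsu}, which contains the group $\Iso(g,J)$ of holomorphic isometries. The subscript $0$ will indicate identity components. The Lie algebra of $h$-projective vector fields is denoted by $\h$. It depends only on $[g]$, so it contains the holomorphic Killing fields of \emph{every} metric in $[g]$.

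\begin{exmp}
For the Fubini-Study metric $g_{FS}$ on $\C P(n)$, the $h$-planar curves are the regular curves contained in projective lines. Hence all of $\mathrm{PGL}(n+1,\C)$ acts $h$-projectively, while only $\mathrm{PU}(n+1)$ acts isometrically.
\end{exmp}

We give a new proof that this example is the only exception.

\begin{thm}[Yano-Obata conjecture; Matveev and Rosemann \cite{MR}]\label{thm:main}
Let $(M,g,J)$ be a closed connected Riemannian K\"ahler manifold of real dimension $2n\ge4$. If it is not covered by $(\C P(n),c\cdot g_{FS},J)$ for any constant $c>0$, then $\HProj_0(g,J)=\Iso_0(g,J)$.
\end{thm}

\subsection{History and motivation.}
The notion of $h$-projective equivalence goes back to Otsuki and Tashiro \cite{OT,Tashiro}. Domashev and Mike\v{s} \cite{DM} showed that $[g]$ is described by a linear system of PDEs. The dimension of its solution space is called the \emph{degree of mobility}. The same system defines the hamiltonian $2$-forms of Apostolov, Calderbank and Gauduchon \cite{ACG}. Special cases of Theorem \ref{thm:main}, such as that of constant scalar curvature \cite{YH}, were known long before the general one; see \cite{MR} for an account.

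The first complete proof occupies two papers. Fedorova, Kiosak, Matveev and Rosemann \cite{FKMR} treated degree of mobility at least three by deriving an extended system of PDEs. Matveev and Rosemann \cite{MR} treated degree of mobility two. They used quadratic integrals of the geodesic flow to control the eigenvalues of a solution, and computed the metric on certain totally geodesic surfaces. Both parts end with an application of a theorem of Tanno \cite{Tanno}.

Other proofs, of more general statements, were found later. Calderbank, Eastwood, Matveev and Neusser \cite{CEMN} covered complete manifolds, and Bolsinov, Matveev and Rosemann \cite{BMR} covered closed manifolds of any signature. Transformations outside the identity component were studied by Zeghib \cite{Zeghib}, who gave details in the real projective case, and by Matveev and Neusser \cite{MN}. All these works rely on a separate rigidity theorem for degree of mobility at least three, and then analyse the eigenvalues of a solution in degree two.

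The proof below needs neither of these two parts. It also does without integrals of the geodesic flow, normal forms and Tanno's theorem. Besides textbook results, it quotes only the Lie group property mentioned above and the classical criterion \eqref{eq:OT}. It uses compactness and positivity, and we make no claim about the more general settings of \cite{CEMN,BMR}.

\section{The main equation and the scheme of the proof of Theorem \ref{thm:main}}\label{sec:basic}

Sections \ref{sec:weyl} and \ref{sec:eq} contain known material. We include the short proofs.

\subsection{The $h$-projective Weyl tensor.}\label{sec:weyl}
We use holomorphic coordinates and the summation convention. The metric is a hermitian $n\times n$ matrix $(g_{a\bar b})$ with inverse $(g^{a\bar b})$, and all traces and determinants are complex ones. The Christoffel symbols are $\Gamma^c_{ab}=g^{c\bar d}\partial_a g_{b\bar d}$ and their conjugates. By \cite{OT,Tashiro}, a K\"ahler metric $\tilde g$ on $(M,J)$ belongs to $[g]$ if and only if
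\begin{equation}\label{eq:OT}
\tilde\Gamma^c_{ab}=\Gamma^c_{ab}+\delta^c_a\Upsilon_b+\delta^c_b\Upsilon_a
\end{equation}
for some $(1,0)$-form $\Upsilon$. Put
\[
\psi_a=\tfrac1{n+1}\Gamma^e_{ea}=\tfrac1{n+1}\partial_a\log\det g,\qquad
\Pi^c_{ab}=\Gamma^c_{ab}-\delta^c_a\psi_b-\delta^c_b\psi_a .
\]
Contraction of \eqref{eq:OT} gives $\Upsilon_a=\tilde\psi_a-\psi_a$. Thus, in each chart, all metrics in $[g]$ have the same symbols $\Pi^c_{ab}$.

The curvature and Ricci tensors of $g$ are $R^c_{ab\bar d}=-\partial_{\bar d}\Gamma^c_{ab}$ and $R_{b\bar d}=R^e_{eb\bar d}$. Therefore
\begin{equation}\label{eq:W}
W^c_{ab\bar d}:=-\partial_{\bar d}\Pi^c_{ab}=R^c_{ab\bar d}-\tfrac1{n+1}\bigl(\delta^c_aR_{b\bar d}+\delta^c_bR_{a\bar d}\bigr)
\end{equation}
is a tensor, and it is the same for all metrics in $[g]$. This is the \emph{$h$-projective Weyl tensor} \cite{Tashiro}. Every $h$-projective transformation preserves it.

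\begin{lem}[\cite{Tashiro}]\label{lem:flat}
If $W\equiv0$, then $g$ has constant holomorphic sectional curvature.
\end{lem}

\begin{proof}
By \eqref{eq:W}, $(n+1)g_{e\bar c}R^e_{ab\bar d}=g_{a\bar c}R_{b\bar d}+g_{b\bar c}R_{a\bar d}$. Contracting with $g^{a\bar d}$, we find $nR_{b\bar c}=s\,g_{b\bar c}$, where $s=g^{a\bar d}R_{a\bar d}$. The Ricci form is closed, so $ds\wedge\omega=0$, and $s$ is constant because $n\ge2$. Hence $g_{e\bar c}R^e_{ab\bar d}$ is a constant multiple of $g_{a\bar c}g_{b\bar d}+g_{b\bar c}g_{a\bar d}$.
\end{proof}

\subsection{The main equation and its solutions.}\label{sec:eq}
As in \cite[Appendix A]{MR}, which follows \cite{EM}, we consider hermitian tensors $\sigma^{a\bar b}$ with coefficients in the line bundle $(\wedge^{2n}T^*M)^{1/(n+1)}$. The metric $g$ defines such an object,
\[
\sigma_g^{a\bar b}=(\det g)^{\frac1{n+1}}g^{a\bar b}.
\]
Any other one can be written as $\sigma^{a\bar b}=(\det g)^{1/(n+1)}A^{a\bar b}$ with an ordinary hermitian tensor $A$. Lowering an index with $g$, we regard $A=\sigma\sigma_g^{-1}$ as a self-adjoint endomorphism of the complex vector bundle $(TM,J)$.

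\begin{defn}
Let $\Sol$ be the real vector space of all $\sigma$ such that $A=\sigma\sigma_g^{-1}$ satisfies
\begin{equation}\label{eq:main}
\nabla_aA^{b\bar c}=\delta^b_a\Lambda^{\bar c}
\end{equation}
for some real vector field $\Lambda$. Let $\Sol_+\subset\Sol$ consist of the elements that are positive definite at every point.
\end{defn}

This is the equation of \cite{DM}. Contraction with $g_{b\bar c}$ shows that $\Lambda=\grad\tr A$. From the definition of $\Pi$ we get
\[
\partial_a\sigma^{b\bar c}+\Pi^b_{ad}\,\sigma^{d\bar c}
=(\det g)^{\frac1{n+1}}\bigl(\nabla_aA^{b\bar c}-\delta^b_a\psi_dA^{d\bar c}\bigr).
\]
So $\sigma\in\Sol$ if and only if, in each chart, the left-hand side has the form $\delta^b_a\mu^{\bar c}$. This condition involves only $\Pi$. Consequently, \emph{$\Sol$ does not change when $g$ is replaced by another metric in $[g]$.}

\begin{lem}[\cite{DM}]\label{lem:metrics}
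The map $\tilde g\mapsto\sigma_{\tilde g}$ is a bijection from $[g]$ onto $\Sol_+$. If $A=\sigma_{\tilde g}\sigma_g^{-1}$ and $\tilde\omega$ is the K\"ahler form of $\tilde g$, then
\begin{equation}\label{eq:metric}
\tilde g^{a\bar b}=\det A\cdot A^{a\bar b},\qquad \tilde\omega^n=(\det A)^{-(n+1)}\omega^n .
\end{equation}
\end{lem}

\begin{proof}
Taking determinants, one sees that \eqref{eq:metric} describes the unique hermitian metric $\tilde g$ with $\sigma_{\tilde g}\sigma_g^{-1}=A$, for any positive definite $A$. If $\tilde g\in[g]$, then $\sigma_{\tilde g}\in\Sol_+$, since the identity solves the equation \eqref{eq:main} written for $\tilde g$.

Conversely, let $A$ be a positive definite solution of \eqref{eq:main}. Define $\Upsilon$ by $\Lambda^{\bar c}=-\Upsilon_dA^{d\bar c}$. Then \eqref{eq:main} gives $\partial_a\log\det A=-\Upsilon_a$, and hence
\[
\nabla_a\tilde g^{b\bar c}=-\bigl(\delta^b_a\Upsilon_d+\delta^b_d\Upsilon_a\bigr)\tilde g^{d\bar c}.
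\]
This says that $\tilde g$ is parallel for the torsion-free complex connection \eqref{eq:OT}. So $\tilde g$ is K\"ahler and lies in $[g]$.
\end{proof}

\begin{lem}[\cite{DM,ACG}]\label{lem:killing}
Let $A$ be a solution of \eqref{eq:main}.
\begin{enumerate}
\item The vector field $J\grad\tr A$ is holomorphic and Killing. If it is zero, $A$ is parallel.
\item If $A$ vanishes on a nonempty open set, then $A\equiv0$.
\end{enumerate}
Moreover, $\dim\Sol<\infty$.
\end{lem}

\begin{proof}
The curvature of a K\"ahler metric has type $(1,1)$, so $\nabla_d$ and $\nabla_a$ commute. Thus \eqref{eq:main} implies $\delta^b_a\nabla_d\Lambda^{\bar c}=\delta^b_d\nabla_a\Lambda^{\bar c}$. Contracting $a$ with $b$ gives $(n-1)\nabla_d\Lambda^{\bar c}=0$, so $\Lambda$ and $J\Lambda$ are holomorphic. The field $J\Lambda$ is also hamiltonian. It therefore preserves $J$ and $\omega$, and hence $g$. If $\Lambda=0$, then $\nabla A=0$ by \eqref{eq:main} and its conjugate. This proves (1).

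On a connected manifold, Killing fields form a finite-dimensional space, and a Killing field vanishing on a nonempty open set is zero. The same holds for parallel tensors. By (1), the linear map $A\mapsto J\Lambda$ takes values in the Killing fields, and its kernel consists of parallel tensors. The remaining claims follow.
\end{proof}

Since $M$ is compact, $\Sol_+$ is open in $\Sol$. In particular, it spans $\Sol$.

An $h$-projective transformation $\phi$ acts by pullback on $\Sol$. It preserves $\Sol_+$, and $\phi^*\sigma_{\tilde g}=\sigma_{\phi^*\tilde g}$. If $\phi_t$ is the flow of $v\in\h$, then
\[
\phi_t^*=e^{tL_v}\quad\text{on }\Sol,
\]
where $L_v$ is the restriction of the Lie derivative $\Lie_v$ to $\Sol$. The map $v\mapsto L_v$ is a representation of $\h$. By Lemma \ref{lem:metrics}, $v$ is Killing for $\tilde g\in[g]$ if and only if $L_v\sigma_{\tilde g}=0$.

\subsection{Scheme of the proof of Theorem \ref{thm:main}.}
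The case $W\equiv0$ is classical by Lemma \ref{lem:flat}. If $W\not\equiv0$, we show in two steps that $\h$ acts trivially on $\Sol$.

In Section \ref{sec:bounded} we prove that every group $\{e^{tL_v}\}$ is bounded. The reason is that $|W|^2$, as a function of the solution $A$, is a polynomial divisible by $\det A$. Along a flow it is a bounded product of two exponential polynomials, and this severely restricts both factors. Averaging then produces a metric $g_0\in[g]$ preserved by all of $\h$.

In Section \ref{sec:trivial} we pass from $g_0$ to all metrics in $[g]$. The Killing fields that Lemma \ref{lem:killing} provides for the metrics near $g_0$ must preserve $g_0$ too. A limit argument and an integration by parts then give $L_v=0$ for every $v\in\h$.

\subsection{Relation with earlier proofs.}
Several ideas used here come from earlier work. The linear action on the solution space is central in \cite{Matveev,MR,Zeghib,CEMN}, and the invariance of the volume under this action is used in \cite{Zeghib}. Boundedness of the curvature along the flow is exploited in \cite{Matveev,MR}. The closest precedents for Section \ref{sec:bounded} are \cite[\S6]{Zeghib} and \cite[\S7]{CEMN}, where the Weyl tensor is studied along orbits in degree of mobility two. In particular, Zeghib compares its growth in the two time directions, using the eigenspaces of a solution. The Killing fields attached to pairs of solutions are studied in \cite{ACG} and \cite[\S5]{CEMN}.

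To our knowledge, the factorization argument of Section \ref{sec:bounded} and the argument of Section \ref{sec:trivial} are new.

\section{If $W\not\equiv0$, the $h$-projective vector fields preserve a metric in $[g]$}\label{sec:bounded}

\subsection{The norm of $W$ is divisible by $\det A$.}

\begin{lem}\label{lem:factor}
For each $x\in M$ there is a polynomial $P_x$ in the entries of an $n\times n$ matrix such that, for all $\tilde g\in[g]$ and $A=\sigma_{\tilde g}\sigma_g^{-1}$,
\[
|W|^2_{\tilde g}(x)=\det A(x)\cdot P_x(A(x)).
\]
\end{lem}

\begin{proof}
Choose coordinates in which $g_{a\bar b}(x)$ is the identity matrix. In the expression
\[
|W|^2_{\tilde g}=W^c_{ab\bar d}\,\overline{W^k_{ij\bar l}}\;\tilde g_{c\bar k}\,\tilde g^{a\bar i}\,\tilde g^{b\bar j}\,\tilde g^{l\bar d},
\]
the components of $W$ do not depend on $\tilde g$. By \eqref{eq:metric}, each of the last three factors is $\det A$ times an entry of $A$. By Cramer's rule, $\tilde g_{c\bar k}$ is $(\det A)^{-2}$ times an entry of the adjugate matrix $\adj A$, which is polynomial in $A$. One factor $\det A$ remains.
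\end{proof}

\subsection{Bounded products of exponential polynomials.}
An \emph{exponential polynomial} is a finite complex linear combination of the functions $t^ke^{\lambda t}$ on $\R$, where $k\ge0$ is an integer and $\lambda\in\C$. These functions are linearly independent, so it makes sense to say that one of them \emph{occurs} in an exponential polynomial. Exponential polynomials form a ring.

\begin{lem}\label{lem:exp}
Let $f_1,f_2$ be nonzero exponential polynomials whose product is bounded on $\R$. Then all terms $t^ke^{\lambda t}$ occurring in $f_1$ have $k=0$ and the same value of $\operatorname{Re}\lambda$.
\end{lem}

\begin{proof}
Among the terms occurring in $f_i$, let $c_i$ be the largest and $c_i'$ the smallest value of $\operatorname{Re}\lambda$. Let $k_i$ be the largest $k$ that occurs with $\operatorname{Re}\lambda=c_i$. Then
\[
f_i(t)=t^{k_i}e^{c_it}\bigl(p_i(t)+o(1)\bigr)\quad\text{as }t\to+\infty,
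\]
where $p_i$ is a nonzero linear combination of functions $e^{\sqrt{-1}\,\theta t}$ with $\theta\in\R$. The product $p_1p_2$ is again such a combination, and it is nonzero because $p_1,p_2$ are analytic. It does not tend to zero as $t\to+\infty$. Indeed, the mean of $|p_1p_2|^2$ over $[0,T]$ converges, as $T\to\infty$, to the sum of the squared moduli of the coefficients of $p_1p_2$.

Boundedness of $f_1f_2$ therefore forces $c_1+c_2\le0$, with $k_1=k_2=0$ in the case of equality. Replacing $t$ by $-t$, we get $c_1'+c_2'\ge0$. Since $c_i'\le c_i$, it follows that $c_1'=c_1$ and $c_1+c_2=0$, and so $k_1=0$.
\end{proof}

\subsection{Every $h$-projective flow is bounded on $\Sol$.}

\begin{prop}\label{prop:bounded}
If $W\not\equiv0$, then for every $v\in\h$ the group $\{e^{tL_v}:t\in\R\}$ is bounded in $\mathrm{End}(\Sol)$.
\end{prop}

\begin{proof}
Let $\phi_t$ be the flow of $v$, and put
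\[
g_t=\phi_t^*g,\qquad \omega_t=\phi_t^*\omega,\qquad A_t=\sigma_{g_t}\sigma_g^{-1}=(e^{tL_v}\sigma_g)\,\sigma_g^{-1}.
\]
Since $\dim\Sol<\infty$, the tensor $A_t$ is a finite sum of terms $t^ke^{\lambda t}$ multiplied by fixed smooth endomorphism fields. In particular,
\begin{equation}\label{eq:det}
\det A_t(x)=\sum_{j=1}^N a_j(x)\,t^{k_j}e^{\lambda_jt}
\end{equation}
with distinct pairs $(k_j,\lambda_j)$ and smooth functions $a_j:M\to\C$.

Among the points where $W\neq0$, choose a point $x$ at which the number of nonzero coefficients $a_j(x)$ is largest. These coefficients and $W$ remain nonzero on an open neighborhood $U$ of $x$. By maximality, all other coefficients vanish on $U$.

The flow preserves $W$, so Lemma \ref{lem:factor} gives
\[
\det A_t(x)\cdot P_x(A_t(x))=|W|^2_{g_t}(x)=|W|^2_g(\phi_t(x)).
\]
Both factors on the left are exponential polynomials in $t$. Their product is positive because $W(x)\neq0$, and it is bounded because $M$ is compact. By Lemma \ref{lem:exp}, all terms of \eqref{eq:det} with $a_j(x)\ne0$ have $k_j=0$ and the same real part $\operatorname{Re}\lambda_j=c$. Hence there is a constant $C$ with
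\begin{equation}\label{eq:bound}
0<\det A_t\le Ce^{ct}\quad\text{on $U$, for all }t\in\R .
\end{equation}

Next we use that $\omega_t$ is cohomologous to $\omega$. By \eqref{eq:metric},
\[
\int_M\omega^n=\int_M\omega_t^n=\int_M(\det A_t)^{-(n+1)}\omega^n\ \ge\ (Ce^{ct})^{-(n+1)}\int_U\omega^n .
\]
This holds for all real $t$, so $c=0$. Again by \eqref{eq:metric},
\[
n\,\omega\wedge\omega_t^{n-1}=g_t^{a\bar b}g_{a\bar b}\;\omega_t^n=\tr A_t\,(\det A_t)^{-n}\,\omega^n .
\]
We integrate this identity, and use $\tr A_t>0$ together with \eqref{eq:bound} for $c=0$:
\begin{equation}\label{eq:trace}
n\int_M\omega^n=n\int_M\omega\wedge\omega_t^{n-1}\ \ge\ C^{-n}\int_U\tr A_t\;\omega^n .
\end{equation}

Let $|A|$ denote the pointwise operator norm with respect to $g$. By Lemma \ref{lem:killing}(2), the formula $\|\sigma\|=\int_U|\sigma\sigma_g^{-1}|\,\omega^n$ defines a norm on $\Sol$. As $A_t$ is positive definite, $|A_t|\le\tr A_t$. So \eqref{eq:trace} shows that the orbit $\{e^{tL_v}\sigma_g\}$ is bounded.

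The same argument applies to every metric in $[g]$. Thus all elements of $\Sol_+$ have bounded orbits. These elements span $\Sol$, and the proposition follows.
\end{proof}

\subsection{Construction of an invariant metric.}
We use the following standard fact \cite[Ch.~II, \S6]{Helgason}. A real Lie algebra with an $\mathrm{ad}$-invariant positive definite inner product is the direct sum of its center and a compact semisimple ideal. By Weyl's theorem, every connected Lie group with compact semisimple Lie algebra is compact.

\begin{prop}\label{prop:invariant}
If $W\not\equiv0$, there is a metric $g_0\in[g]$ for which every $v\in\h$ is Killing.
\end{prop}

\begin{proof}
Consider the Lie algebra $\mathfrak a=\{L_v:v\in\h\}$. By Proposition \ref{prop:bounded}, each $L\in\mathfrak a$ is diagonalizable over $\C$ with purely imaginary eigenvalues. So $\tr L^2<0$ for $L\neq0$, and $-\tr(LL')$ is an invariant positive definite inner product on $\mathfrak a$.

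Thus $\mathfrak a=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the center and $\mathfrak s$ generates a compact subgroup of $\mathrm{GL}(\Sol)$. The group $\exp\mathfrak z$ is a product of finitely many commuting bounded one-parameter groups. Hence the group generated by $\exp\mathfrak a$ is bounded, and its closure $G$ in $\mathrm{GL}(\Sol)$ is compact.

Put $\sigma_0=\int_GT\sigma_g\,dT$, where $dT$ is the Haar measure. This element of $\Sol$ is $G$-invariant. Each $T\sigma_g$ is a limit of elements of $\Sol_+$, so it is positive semidefinite, and it is positive definite for $T$ near the identity. Therefore $\sigma_0\in\Sol_+$. The metric $g_0$ corresponding to $\sigma_0$ by Lemma \ref{lem:metrics} has the required property.
\end{proof}

\section{If the $h$-projective vector fields preserve one metric in $[g]$, they preserve all}\label{sec:trivial}

\begin{prop}\label{prop:trivial}
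Suppose that every $v\in\h$ is Killing for a fixed metric $g_0\in[g]$. Then $L_v=0$ for all $v\in\h$.
\end{prop}

\begin{proof}
For $\sigma\in\Sol_+$, let $g_\sigma\in[g]$ be the corresponding metric. For $\tau\in\Sol$ put
\[
K(\sigma,\tau)=J\grad_{g_\sigma}\tr(\tau\sigma^{-1}).
\]
By Lemma \ref{lem:killing}(1) applied to $g_\sigma$, this is a holomorphic Killing field of $g_\sigma$. So it lies in $\h$ and annihilates $\sigma$. By hypothesis, it also annihilates $\sigma_0:=\sigma_{g_0}$.

Take any $\rho\in\Sol$ and let $\sigma=\sigma_0+\varepsilon\rho$ with $\varepsilon\neq0$ small. Then $K(\sigma,\tau)$ annihilates $\rho=(\sigma-\sigma_0)/\varepsilon$. The field $K(\sigma_0+\varepsilon\rho,\tau)$ depends smoothly on $\varepsilon$ and on the point of $M$. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:key}
\Lie_{K(\sigma_0,\tau)}\,\rho=0\qquad\text{for all }\rho,\tau\in\Sol .
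\end{equation}

From now on, gradients, inner products and integrals refer to $g_0$. We identify $\tau\in\Sol$ with the endomorphism $\tau\sigma_0^{-1}$. This identification commutes with Lie derivatives along $\h$, because $\h$ preserves $\sigma_0$. Fix $v\in\h$ and a solution $A$, and put $B=\Lie_vA$, which is again a solution. We have to show that $B=0$.

First we show that $B$ is parallel. Let
\[
K_A=J\grad\tr A,\qquad K_B=J\grad\tr B .
\]
Since $v$ preserves $g_0$ and $J$, we have $[v,K_A]=K_B$. The field $K_A$ also preserves $g_0$ and $J$, and it preserves $B$ by \eqref{eq:key}, so $[K_A,K_B]=0$. Therefore
\[
K_A\langle v,K_B\rangle=\langle[K_A,v],K_B\rangle+\langle v,[K_A,K_B]\rangle=-|K_B|^2 .
\]
The left-hand side has integral zero, as $K_A$ is divergence free. Hence $K_B=0$, and $B$ is parallel by Lemma \ref{lem:killing}(1).

Now consider the parallel $2$-form $\beta=\langle JB\,\cdot,\cdot\rangle$. Since $v$ is Killing, $\Lie_v\beta$ is parallel, and in particular coclosed. It is also exact, because $\Lie_v\beta=d(\iota_v\beta)$. So $\Lie_v\beta=0$, that is, $\Lie_vB=0$. Finally,
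\[
\int_M|B|^2=\int_M\langle\Lie_vA,B\rangle=-\int_M\langle A,\Lie_vB\rangle=0 . \qedhere
\]
\end{proof}

\begin{rem}
Proposition \ref{prop:trivial} has content only when $\dim\Sol\ge3$. Indeed, a connected compact group acting on a space of dimension at most two and fixing a nonzero vector acts trivially. The proposition takes over the role played in earlier proofs by the rigidity theorem of \cite{FKMR}.
\end{rem}

\section{Final step in the proof of Theorem \ref{thm:main}}

The group $\HProj_0(g,J)$ contains $\Iso_0(g,J)$ and is generated by the flows of the fields $v\in\h$. These fields are holomorphic, so it suffices to show that they are Killing for $g$.

If $W\not\equiv0$, Propositions \ref{prop:invariant} and \ref{prop:trivial} give $L_v\sigma_g=0$ for all $v\in\h$. Thus every $v\in\h$ is Killing.

If $W\equiv0$, then by Lemma \ref{lem:flat} the holomorphic sectional curvature is a constant $\kappa$. A complete simply connected K\"ahler manifold of constant positive holomorphic sectional curvature is holomorphically isometric to $(\C P(n),c\cdot g_{FS},J)$ for some $c>0$ \cite[Ch.~IX, \S7]{KN}. Applied to the universal cover of $M$, this shows that $\kappa>0$ is excluded by the hypothesis of the theorem. So $\kappa\le0$, and the Ricci curvature is nonpositive. By Bochner's theorem \cite{Bochner}, a holomorphic vector field on a closed K\"ahler manifold of nonpositive Ricci curvature is parallel. Again every $v\in\h$ is Killing, and the proof is complete. \qed

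\end{document}
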